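\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Prp}{\qquad Proposition}
\newtheorem{Thm}{\qquad Theorem}
\newtheorem{Lem}{\qquad Lemma}
\newtheorem{Cor}{\qquad Corollary}
\newtheorem{Rem}{\qquad Remark}
\newtheorem{Ex}{\qquad Example}
\newtheorem{Def}{\qquad Definition}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\cli}{\mathrm{cl}^{-1}}
\newenvironment{prf}{\par{\em Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Cluster points, forbidden subspaces and the bicompleteness
of the Hausdorff quasi-uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a criterion of Burdick-Isbell type for the bicompleteness of
the Hausdorff quasi-uniformity. It holds for every quasi-uniform space
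and asks only for the existence of cluster points. For
quasi-pseudometric spaces we eliminate filters from the criterion.

It follows that a $T_1$ quasi-metric space has a bicomplete hyperspace
if and only if it contains no doubly closed copy of any of 21 explicit
countable spaces. None of these can be omitted. We also determine all
subspaces of the Sorgenfrey line and all asymmetric normed spaces that
have a bicomplete hyperspace.
\end{abstract}

\footnotetext{AMS Subject Classifications: 54E15 54B20 54E35 54E55 46B40}

\section{Introduction}

By the theorem of Burdick and Isbell \cite{Burdick,Isbell}, the
Hausdorff uniformity of a uniform space is complete exactly when every
stable filter clusters. For a metric space, completeness of the space
is already enough. Without symmetry less is known. K\"unzi and Ryser
\cite{KR} showed that the Hausdorff quasi-uniformity is bicomplete if
and only if every doubly stable filter is uniformly approximated, from
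both sides, by the set of its double cluster points. Half-completeness
was characterized by S\'anchez-Granero \cite{SG}.

The work closest to ours is that of K\"unzi, Romaguera and
S\'anchez-Granero \cite{KRS}. They built the bicompletion of the
$T_0$-quotient of the hyperspace out of doubly stable filters
\cite[Theorem 1]{KRS}. From this they deduced that the bicompletion of a
$T_0$-space has a bicomplete hyperspace if and only if every doubly
stable filter is equivalent to an intersection of Cauchy filters
\cite[Proposition 5]{KRS}. Like the criterion of K\"unzi and Ryser, this
one requires that every doubly stable filter can be recovered from its
cluster points. They reduced it to the existence of a single cluster
point only for uniform spaces \cite[Proposition 6]{KRS}, and they showed
that the obvious generalization is false \cite[Example 2]{KRS}.

Here we find the condition that is missing from that generalization.
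It concerns filters which come close to a set from one side only, and
it is vacuous in uniform spaces. We obtain a cluster point criterion
for all quasi-uniform spaces (Theorem \ref{main}), which extends
\cite[Proposition 6]{KRS} to all $T_0$-spaces (Corollary \ref{bic}). For
quasi-pseudometric spaces we show that it suffices to test $K$-Cauchy
sequences and one kind of binary tree (Theorem \ref{metric}). In the
$T_1$ case we determine all the minimal obstructions (Theorem
\ref{list}). The form of this last result is that of Hurewicz's theorem
and of its extension to quasi-Polish spaces by de Brecht \cite{dB}. Our
criterion for general spaces still involves filters, and Remark
\ref{sharp} explains why the hypotheses of Theorems \ref{metric} and
\ref{list} are needed.

There are two applications. The hyperspace of the Sorgenfrey line is
bicomplete \cite[Example 3]{KRS}, while that of its rational points is
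not \cite[Example 7]{KR}; we settle the question for every subspace.
Finally we classify the asymmetric normed spaces with a bicomplete
hyperspace (Theorem \ref{normed}).

\bigskip
Our terminology follows \cite{FL,KRS}. For a quasi-uniform space
$(X,\U)$ we write $\tau=\tau(\U)$ and $\tau^{-1}=\tau(\U^{-1})$. The
corresponding closures of $B\subseteq X$ are
$\cl B=\bigcap_{U\in\U}U^{-1}(B)$ and $\cli B=\bigcap_{U\in\U}U(B)$. The
set $B$ is {\em doubly closed} if $B=\cl B\cap\cli B$. The space is
{\em bicomplete} if $\U^s=\U\vee\U^{-1}$ is complete. The {\em
hyperspace} of $X$ is the set of its nonempty subsets, with the
Hausdorff quasi-uniformity $\U_H$ generated by the relations
$\{(A,B):B\subseteq U(A),\ A\subseteq U^{-1}(B)\}$, $U\in\U$.

A quasi-pseudometric $d$ carries the quasi-uniformity generated by the
sets $\{(x,y):d(x,y)<\epsilon\}$. We put $d^{-1}(x,y)=d(y,x)$,
$d^s=\max\{d,d^{-1}\}$ and $d(A,B)=\inf\{d(a,b):a\in A,\,b\in B\}$. We
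call $d$ a {\em $T_1$ quasi-metric} if $d(x,y)>0$ whenever $x\ne y$. A
{\em copy} of a space is a subspace quasi-uniformly isomorphic to it.

\section{Preliminaries}

A filter $\F$ on $X$ {\em traces} on a set if each of its members meets
that set. It is {\em $\U$-stable} if $\bigcap_{F\in\F}U(F)\in\F$ for all
$U\in\U$, and {\em doubly stable} if it is $\U$-stable and
$\U^{-1}$-stable. Observe that $x\in\bigcap_{F\in\F}U^{-1}(F)$ means that
$\F$ traces on $U(x)$. The intersection of a nonempty family of
$\U$-stable filters is $\U$-stable.

We denote by $L=L(\F)$ and $R=R(\F)$ the sets of $\tau$-cluster points
and $\tau^{-1}$-cluster points of $\F$. The elements of
$C=C(\F)=L\cap R$ are its {\em double cluster points}. The theorem of
K\"unzi and Ryser \cite[Proposition 8]{KR} states that $\U_H$ is
bicomplete if and only if every doubly stable filter $\F$ satisfies
\begin{equation}
U(C)\cap U^{-1}(C)\in\F\qquad\mbox{for all }U\in\U. \tag{KR}
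\end{equation}
In that case each doubly stable filter has a double cluster point and
$X$ is bicomplete. Moreover each doubly closed subspace $Y$ has a
bicomplete hyperspace, because a filter containing $Y$ has all its
double cluster points in $Y$.

We shall verify (KR) one side at a time. Call $Z\subseteq X$ a {\em
support} of $\F$ if $Z$ is $\tau^{-1}$-closed and $U(Z)\in\F$ for all
$U\in\U$. Every support contains $R$. Consider the statement
\begin{equation}
U^{-1}(Z\cap L)\in\F\quad\mbox{for every support $Z$ of $\F$ and every }
U\in\U. \tag{$*$}
\end{equation}

\begin{Lem}\label{boot}
A filter that satisfies $(*)$ in both $(X,\U)$ and $(X,\U^{-1})$
satisfies {\rm (KR)}.
\end{Lem}

\begin{prf}
The conjugate of $(*)$ with $Z=X$ shows that $R$ is a support of $\F$.
Then $(*)$ with $Z=R$ gives $U^{-1}(C)\in\F$ for all $U\in\U$. By
symmetry $U(C)\in\F$ as well.
\end{prf}

The next lemma is a form of the construction in \cite[Lemma 6]{KR}.

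\begin{Lem}\label{local}
Let $\F$ be $\U^{-1}$-stable and $S\subseteq X$. If $W^{-1}(S)\notin\F$
for some $W\in\U$, then $X\setminus S$ belongs to a $\U^{-1}$-stable
filter finer than $\F$.
\end{Lem}

\begin{prf}
For $U\in\U$ let $G_U$ be the set of all $x$ for which there is
$V\in\U$ such that $V\subseteq U$, $V^2(x)\cap S=\emptyset$ and $\F$
traces on $V(x)$. These sets miss $S$ and increase with $U$.

Suppose that $\F$ traces on $T$ and that $V(T)\cap S=\emptyset$ for some
$V\in\U$. Then $T$ meets $G_U\cap F$ for all $U\in\U$ and $F\in\F$.
Indeed, if $V_1^2\subseteq U\cap V$, then the nonempty set
$T\cap F\cap\bigcap_{F'\in\F}V_1^{-1}(F')$ is contained in $G_U$.

Taking $T=X\setminus W^{-1}(S)$, we see that the sets $G_U\cap F$
generate a filter $\G$. Taking $T=V(x)$, where $V$ witnesses $x\in G_U$,
we see that $\G$ traces on $U(x)$ for each $x\in G_U$. So $\G$ is
$\U^{-1}$-stable.
\end{prf}

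\section{The boundary property}

\begin{Def}
A filter $\G$ {\em approaches a set $B$ one-sidedly} if $U(B)\in\G$ for
all $U\in\U$, but $X\setminus W^{-1}(B)\in\G$ for some $W\in\U$. We say
that $\U$ has the {\em boundary property} if every $\U^{-1}$-stable
filter that approaches a set $B$ one-sidedly has a $\tau$-cluster point
in $\cli B\setminus B$.
\end{Def}

\begin{Lem}\label{nec}
If $\U_H$ is bicomplete, then $\U$ and $\U^{-1}$ have the boundary
property.
\end{Lem}

\begin{prf}
By symmetry it suffices to treat $\U$. Let $\G,B,W$ be as in the
definition, with $\G$ being $\U^{-1}$-stable. The filter
$\F=\{G\cup B:G\in\G\}$ is an intersection of two $\U^{-1}$-stable
filters. It is also $\U$-stable, since
$\bigcap_{F\in\F}U(F)\supseteq U(B)\in\F$. We have
$L(\F)=L(\G)\cup\cl B$ and $R(\F)=\cli B$.

If $L(\G)\cap\cli B\subseteq B$, then $C(\F)\subseteq\cl B$. For
$V^2\subseteq W$ this gives $V^{-1}(C(\F))\subseteq W^{-1}(B)\notin\F$,
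contrary to (KR).
\end{prf}

\begin{Ex}\label{prox}{\rm
Recall that $\U$ is {\em proximally symmetric} if, whenever
$W(G)\cap B=\emptyset$ for some $W\in\U$, also $U(B)\cap G=\emptyset$ for
some $U\in\U$. In such a space, and in particular in a uniform space, no
filter approaches a set one-sidedly. So $\U$ and $\U^{-1}$ have the
boundary property.}
\end{Ex}

\begin{Ex}\label{cof}{\rm
The space of \cite[Example 2]{KRS} is $\mathbb N$, with $d(n,m)=2^{-m}$
if $n<m$ and $d(n,m)=1$ if $n>m$. It is shown there that every
$\U$-stable filter has nonempty intersection. Hence doubly stable
filters have double cluster points, and $\U^{-1}$ has the boundary
property. But the cofinite filter is $\U^{-1}$-stable and approaches the
$\tau^{-1}$-closed set $\{1\}$ one-sidedly. So $\U$ does not have the
boundary property.}
\end{Ex}

\section{The main criterion}

\begin{Lem}\label{core}
Let $\F$ be doubly stable. Suppose that every doubly stable filter finer
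than $\F$ has a double cluster point, and that the requirement of the
boundary property of $\U$ is met by the filters finer than $\F$. Then
$\F$ satisfies $(*)$.
\end{Lem}

\begin{prf}
Let $Z$ be a support of $\F$ and put $A=Z\cap L$, so that $C\subseteq A$.
Call a set $S$ {\em avoidable} if $U^{-1}(S)\notin\F$ for some $U\in\U$.
If $S$ is avoidable, so is $W^{-1}(S)$ for all small enough $W$. We have
to show that $A$ is not avoidable.

{\em Claim. If $S\supseteq A$ is avoidable, then $X\setminus S$ belongs
to a $\U$-stable filter finer than $\F$.}

Choose $W\in\U$ with $W^{-3}(S)\notin\F$, and let $B=Z\cap W^{-1}(S)$.
Lemma \ref{local} gives a $\U^{-1}$-stable filter $\G\supseteq\F$
containing $X\setminus W^{-2}(S)$, and hence $X\setminus W^{-1}(B)$.
Since $L(\G)\cap\cli B\subseteq L\cap Z=A\subseteq B$, the filter $\G$
cannot approach $B$ one-sidedly. Hence there is $V\in\U$ with
$V\subseteq W$ and $V^2(B)\notin\G$. Then $V^2(B)\notin\F$. By the
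conjugate of Lemma \ref{local}, some $\U$-stable filter
$\HH\supseteq\F$ contains $X\setminus V(B)$. Thus
$V(Z)\setminus V(B)\in\HH$. This set misses $S$, for if $z\in Z$ and
$V(z)$ meets $S$, then $z\in B$. The claim is proved.

Assume now that $A$ is avoidable, and choose $V_0\in\U$ such that
$S_0=V_0^{-1}(A)$ is avoidable. Let $\mathfrak H$ be the family of all
$\U$-stable filters finer than $\F$ that contain
$X\setminus W^{-1}(S_0)$ for some $W\in\U$. By the claim
$\mathfrak H\ne\emptyset$. The filter $\E=\bigcap\mathfrak H$ is
$\U$-stable, is finer than $\F$ and contains $X\setminus S_0$.

We show that $\E$ is $\U^{-1}$-stable. Fix $U\in\U$ and
$\HH\in\mathfrak H$, say with $X\setminus W^{-1}(S_0)\in\HH$. Choose
$V\in\U$ with $V^3\subseteq U\cap W$, and put
$$H=\Big(\bigcap_{F\in\F}V^{-1}(F)\Big)\setminus W^{-1}(S_0)\in\HH.$$
Let $x\in H$ and $S=X\setminus V^2(x)$. The set $S$ is avoidable, because
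$V^{-1}(S)$ misses $V(x)$ and $\F$ traces on $V(x)$. Also
$S\supseteq V^{-1}(S_0)$, because $V^3(x)$ misses $S_0$. By the claim,
$V^2(x)$ belongs to a $\U$-stable filter finer than $\F$, and that filter
is a member of $\mathfrak H$. Hence $\E$ traces on $U(x)$. We have shown
that $\bigcap_{E\in\E}U^{-1}(E)$ contains $H$. It therefore belongs to
every $\HH\in\mathfrak H$, and so to $\E$.

By hypothesis $\E$ has a double cluster point $c$, and
$c\in C\subseteq A$. Then $\E$ traces on $V_0^{-1}(c)\subseteq S_0$,
which is a contradiction.
\end{prf}

\begin{Thm}\label{main}
The Hausdorff quasi-uniformity of a quasi-uniform space $(X,\U)$ is
bicomplete if and only if every doubly stable filter has a double
cluster point and both $\U$ and $\U^{-1}$ have the boundary property.
\end{Thm}

\begin{prf}
Necessity follows from (KR) and Lemma \ref{nec}. For sufficiency apply
Lemma \ref{core} to $\U$ and to $\U^{-1}$, and then Lemma \ref{boot}.
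\end{prf}

None of the three conditions can be dropped. This is shown by Example
\ref{cof}, by its conjugate, and by any complete uniform space with an
incomplete hyperspace.

\begin{Cor}\label{bic}
Let $(\widetilde X,\widetilde\U)$ be the bicompletion of a quasi-uniform
$T_0$-space $(X,\U)$. Then $\widetilde\U_H$ is bicomplete if and only if

{\rm (a)} for each doubly stable filter $\F$ on $X$, some $\U^s$-Cauchy
filter on $X$ contains all the sets $U(F)\cap U^{-1}(F)$ with $U\in\U$
and $F\in\F$, and

{\rm (b)} the boundary properties of $\widetilde\U$ and
$\widetilde\U^{-1}$ hold for the filters that contain $X$.

If $\U$ is proximally symmetric, then $\widetilde\U_H$ is bicomplete if
and only if each doubly stable filter on $X$ is contained in a
$\U^s$-Cauchy filter.
\end{Cor}

\begin{prf}
Condition (a) says that each doubly stable filter on $X$ has a double
cluster point in $\widetilde X$. So (a) and (b) are necessary.
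Conversely, the {\em $2$-envelope} of a filter $\F$ on $\widetilde X$ is
generated by the sets $W(F)\cap W^{-1}(F)$ with $W\in\widetilde\U$ and
$F\in\F$. By \cite[Lemmas 5--7]{KRS}, each doubly stable filter on
$\widetilde X$ has the same $2$-envelope as one that contains $X$. The
set $C(\F)$ and the validity of (KR) depend only on the $2$-envelope. So
it suffices to apply Lemmas \ref{core} and \ref{boot} to filters that
contain $X$.

Proximal symmetry passes to $\widetilde X$. Indeed, let
$W\in\widetilde\U$ be such that $W^3(G)\cap B=\emptyset$, and put
$W^s=W\cap W^{-1}$, $G'=X\cap W^s(G)$ and $B'=X\cap W^s(B)$. Then
$W(G')\cap B'=\emptyset$. Hence $V^3(B')\cap G'=\emptyset$ for some
$V\in\widetilde\U$, and $V(B)\cap G=\emptyset$ by density. So (b) is
vacuous. Moreover the two topologies of $\widetilde X$ coincide, so that
the double cluster points of a filter are the limits of the
$\widetilde\U^s$-Cauchy filters finer than it.
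\end{prf}

\section{Quasi-pseudometric spaces}

Let $(X,d)$ be a quasi-pseudometric space. A sequence $a=(a_n)$ is {\em
left $K$-Cauchy} if $\sup_{m\ge n}d(a_n,a_m)\to0$, and {\em right
$K$-Cauchy} if it is left $K$-Cauchy for $d^{-1}$ \cite{RSV}. Call
$\phi:X\to\R$ {\em rising} if
$$\phi(x)\le d(x,y)+\phi(y)\qquad(x,y\in X).$$
The functions $d(\cdot,S)$ and $-d(S,\cdot)$ are rising. The class of
rising functions is closed under $\min$, $\max$ and addition of
constants. Along a left or right $K$-Cauchy sequence $a$, a rising
function has a limit $\phi(a)\in[-\infty,\infty]$. In particular a
cluster point of $a$ in either topology is a limit in that topology, and
a double cluster point is a $d^s$-limit.

The filter of tails of a left $K$-Cauchy sequence is $\U^{-1}$-stable. It
approaches $B$ one-sidedly exactly if
$$\lim_n d(B,a_n)=0<\lim_n d(a_n,B).$$
We say that $d$ has the {\em sequential boundary property} if every such
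sequence has a $\tau$-limit in $\cli B\setminus B$. Note that a
$d^s$-limit, if there is one, is such a point.

Let $2^{<\omega}$ be the set of finite binary words. We write $|s|$ for
the length of $s$ and $[s]$ for the {\em cone} of all words that begin
with $s$.

\begin{Def}
A {\em Sorgenfrey tree} in $X$ is a family $(x_s)_{s\in2^{<\omega}}$ such
that
$$d(x_u,x_s)<2^{-|s|}\quad\mbox{and}\quad d(x_s,x_v)<2^{-|s|}
\qquad\mbox{whenever }u\in[s0],\ v\in[s1].$$
Its double cluster points are those of the filter generated by the sets
$\{x_s:|s|\ge n\}$.
\end{Def}

\begin{Thm}\label{metric}
A quasi-pseudometric space $(X,d)$ has a bicomplete hyperspace if and
only if every Sorgenfrey tree in $X$ has a double cluster point and both
$d$ and $d^{-1}$ have the sequential boundary property.
\end{Thm}

\begin{prf}
The filter of a Sorgenfrey tree is doubly stable, so the conditions are
necessary by Theorem \ref{main}. Assume that they hold. They are
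symmetric in $d$ and $d^{-1}$ (interchange the digits $0$ and $1$). By
Lemma \ref{boot} it is enough to prove $(*)$ for a doubly stable filter
$\F$. We may assume that $d\le1$, and we put $d(x,\emptyset)=1$. Let
$$f(x)=\sup_{F\in\F}d(x,F),\qquad g(x)=\sup_{F\in\F}d(F,x),\qquad
e=\max\{f,g\}.$$
Then $f$ and $-g$ are rising, $L=\{f=0\}$, $R=\{g=0\}$, and
$\{e<\epsilon\}\in\F$ for all $\epsilon>0$. If $e(x_n)\to0$, then the
$\tau$-cluster points of $(x_n)$ lie in $L$ and its $\tau^{-1}$-cluster
points lie in $R$.

An {\em ascent} is a left $K$-Cauchy sequence along which $e$ tends to
$0$. A {\em descent} is a right $K$-Cauchy sequence along which $e$ tends
to $0$. If $f(x)<\epsilon$, there is an ascent $a$ with
$\sup_nd(x,a_n)<\epsilon$. To see this, take $\eta>0$ with
$f(x)+2\eta<\epsilon$, and choose recursively
$a_n\in\{e<\eta2^{-n}\}$ with $d(x,a_1)<f(x)+\eta$ and
$d(a_n,a_{n+1})<\eta2^{-n}$. Likewise, if $g(x)<\epsilon$, there is a
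descent $b$ with $\sup_nd(b_n,x)<\epsilon$.

Let $Z$ be a support of $\F$, so that $d(Z,\cdot)\le g$. Put
$A=Z\cap L\supseteq C$ and $\theta=d(\cdot,A)$. Call an ascent or a
descent {\em free} if the limit of $\theta$ along it is positive.

\smallskip
{\em Claim 1. Let $a$ be a free ascent, $\phi$ rising and $t<\phi(a)$.
There is $\eta>0$ such that, for all large $n$, the inequalities
$d(y,a_n)<\eta$ and $g(y)<\eta$ imply $\phi(y)>t$.}

Otherwise, after passing to a subsequence, we have points $y_n$ with
$d(y_n,a_n)\to0$, $g(y_n)\to0$ and $\phi(y_n)\le t$. Choose $z_n\in Z$
with $d(z_n,y_n)\to0$. Fix $t'$ with $t<t'<\phi(a)$, and let
$B=A\cup(Z\cap\{\phi\le t'\})$. Almost all $z_n$ lie in $B$, so
$d(B,a_n)\to0$. On the other hand
$d(a_n,B)\ge\min\{\theta(a_n),\phi(a_n)-t'\}$. So $a$ approaches $B$
one-sidedly, and it has a $\tau$-limit in
$\cli B\setminus B\subseteq Z\setminus A$. This is impossible, since the
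limit lies in $L$.

\smallskip
{\em Claim 2. Let $b$ be a free descent, $\phi$ rising and $\phi(b)<t$.
There is $\eta>0$ such that, for all large $n$, every ascent $a$ with
$\sup_kd(b_n,a_k)<\eta$ satisfies $\phi(a)<t$.}

Otherwise, after passing to a subsequence, we have ascents $a^n$ with
$\sup_kd(b_n,a^n_k)\to0$ and $\phi(a^n)\ge t$. As $\theta$ is rising, we
may assume that they are all free. Fix $t'$ with $\phi(b)<t'<t$. By Claim
1 we can choose a term $w_n$ of $a^n$ such that $e(w_n)<1/n$ and such
that $\phi>t'$ on the set
$$B_n=\{w_n\}\cup\{y\in R:d(y,w_n)=0\}.$$
Let $B=\bigcup_nB_n$. Then $d(b_n,B)\to0$ and
$d(B,b_n)\ge t'-\phi(b_n)$. The sequential boundary property of $d^{-1}$
gives $c\notin B$ with $d(b_n,c)\to0$ and $d(c,B)=0$. We have $c\in R$.
Since $c\notin B$, all the numbers $d(c,w_n)$ are positive. Since
$d(c,B)=0$, their infimum is $0$. So $c$ is a $\tau$-cluster point of
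$(w_n)$, and hence $c\in L\cap R\subseteq A$. But then
$\theta(b_n)\le d(b_n,c)\to0$, although $b$ is free.

\smallskip
Suppose now that $(*)$ fails for $Z$. Then $\F$ traces on
$\{\theta\ge3\delta\}$ for some $\delta>0$. Call a pair $(\phi,\psi)$ of
rising functions {\em admissible} if $\phi\le\theta-\delta$ and some
ascent $a$ satisfies $\psi(a)<0<\phi(a)$. Such an ascent is free. The
pair $(\theta-\delta,-1)$ is admissible, as one sees by ascending from a
point with $\theta\ge3\delta$ and $e<\delta$.

\smallskip
{\em Claim 3. If $(\phi,\psi)$ is admissible and $\epsilon>0$, there is
$x$ with $e(x)<\epsilon$ and $\psi(x)<0<\phi(x)$ such that
$(\phi,\psi')$ and $(\phi',\psi)$ are admissible, where}
$$\psi'=\max\{\psi,\,d(\cdot,x)-\epsilon\},\qquad
\phi'=\min\{\phi,\,\epsilon-d(x,\cdot)\}.$$

Let $a$ witness admissibility. Take $\eta$ from Claim 1 for
$t=\phi(a)/2$, so small that $\eta<\epsilon$ and $\psi(a)<-\eta$. Let
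$x=a_n$, where $n$ is so large that Claim 1 applies and
$$e(x)<\eta,\qquad\psi(x)<-\eta,\qquad\phi(x)>0,\qquad
\sup_{m\ge n}d(x,a_m)<\eta.$$
Then $a$ witnesses that $(\phi',\psi)$ is admissible. Next choose a
descent $b$ with $\sup_kd(b_k,x)<\eta$. We have $\psi'(b)<0$, and
$\phi(b)\ge t>0$ by Claim 1. In particular $b$ is free. Apply Claim 2 to
$b$, $\psi'$ and the bound $0$, obtaining $\eta'$ with
$0<\eta'<\phi(b)$. For a large $k$ we have $e(b_k)<\eta'<\phi(b_k)$. Take
an ascent $a'$ with $\sup_jd(b_k,a'_j)<\eta'$. Then
$\psi'(a')<0<\phi(a')$, which proves the claim.

\smallskip
Start with $(\phi_\emptyset,\psi_\emptyset)=(\theta-\delta,-1)$. Given
$(\phi_s,\psi_s)$, apply Claim 3 with $\epsilon=2^{-|s|}$. Call the point
obtained $x_s$, and put $(\phi_{s0},\psi_{s0})=(\phi_s,\psi_s')$ and
$(\phi_{s1},\psi_{s1})=(\phi_s',\psi_s)$. For $u\in[s0]$ and $v\in[s1]$ we
get $\psi_{s0}(x_u)\le\psi_u(x_u)<0$ and
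$\phi_{s1}(x_v)\ge\phi_v(x_v)>0$. So $(x_s)$ is a Sorgenfrey tree. Since
$e(x_s)<2^{-|s|}$, its double cluster point $c$ lies in $C\subseteq A$.
But then $d(x_s,c)\ge\theta(x_s)>\delta$ for all $s$, a contradiction.
\end{prf}

\section{An application to the Sorgenfrey line}\label{sorg}

The Sorgenfrey line is $\R$ with $\rho(x,y)=y-x$ if $x\le y$ and
$\rho(x,y)=1$ otherwise. In this section $\overline X$ denotes Euclidean
closure, and a Cantor set is a subset of the Euclidean line homeomorphic
to $2^\omega$.

\begin{Prp}\label{line}
A subspace $X$ of the Sorgenfrey line has a bicomplete hyperspace if and
only if $\overline X\setminus X$ contains no Cantor set.
\end{Prp}

\begin{prf}
Let $(a_n)$ be left $K$-Cauchy and not eventually constant. It
eventually increases to a real number $r$, and $a_n<r$ for large $n$. If
$\rho(B,a_n)\to0$, then $B$ contains points $b_m\le r$ with $b_m\to r$, so
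$\rho(a_n,B)\le r-a_n$ for large $n$. Thus only eventually constant left
$K$-Cauchy sequences approach a set one-sidedly. Therefore $\rho$, and
likewise $\rho^{-1}$, has the sequential boundary property on $X$. It
remains to examine trees.

Suppose that $K\subseteq\overline X\setminus X$ is a Cantor set. Given an
open interval $I_s$ of length less than $2^{-|s|}$ that meets $K$, choose
$x_s\in X\cap I_s$ so that $I_s$ contains points of $K$ on both sides of
$x_s$. Then choose such intervals $I_{s0},I_{s1}\subseteq I_s$ to the left
and to the right of $x_s$. We obtain a Sorgenfrey tree whose Euclidean
cluster points lie in $K$. It has no double cluster point in $X$.

Suppose that there is no such $K$, and let $(x_s)$ be a Sorgenfrey tree
in $X$. The Euclidean limit $\pi(\alpha)=\lim_nx_{\alpha|n}$ defines a
continuous map $\pi:2^\omega\to\overline X$. We have
$\pi(\alpha)\le x_s$ if $\alpha$ begins with $s0$, and
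$\pi(\alpha)\ge x_s$ if $\alpha$ begins with $s1$. If $\pi$ is constant on
the branches through some $s$, then $x_t$ is constant for $t\in[s]$, and
its value is a double cluster point. Otherwise $\pi(2^\omega)$ is
perfect. It then contains a Cantor set that avoids the countably many
values of $\pi$ at eventually constant branches. Hence
$\pi(\alpha)\in X$ for some $\alpha$ in which both digits occur
infinitely often, and $\pi(\alpha)$ is a double cluster point.
\end{prf}

Thus the irrationals and every Bernstein set have bicomplete
hyperspaces, while the complement of a Cantor set does not.

\begin{Ex}{\rm
The hyperspace of the Sorgenfrey plane is not bicomplete. Indeed the left
$K$-Cauchy sequence $(-2^{-n},0)$ approaches the half-plane
$\{(x,y):y<0\}$ one-sidedly and has no $\tau$-limit.}
\end{Ex}

\section{The forbidden subspaces}

We define twelve countable $T_1$ quasi-metric spaces. The indices $n<m$
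range over the positive integers. Distances between distinct points that
are not listed equal $1$.
$$\begin{array}{ll}
N_1=\{a_n\}: & d(a_n,a_m)=d(a_m,a_n)=2^{-n};\\
N_2=\{a_n\}: & d(a_n,a_m)=2^{-m},\quad d(a_m,a_n)=2^{-n};\\
M_1=\{a_n\}: & d(a_n,a_m)=2^{-m};\\
M_2=\{a_n\}\cup\{b\}: & d(a_n,a_m)=d(b,a_n)=2^{-n};\\
M(\alpha,\beta,\gamma)=\{a_n\}\cup\{b_n\}: &
d(a_n,a_m)=d(b_n,a_n)=d(b_n,a_m)=2^{-n},\\
 & d(b_n,b_m)=\alpha,\ d(b_m,b_n)=\beta,\ d(b_m,a_n)=\gamma.
\end{array}$$
Let $M_3,\dots,M_8$ be the six spaces $M(\alpha,1,\gamma)$ with
$\alpha\in\{1,2^{-n}\}$ and $\gamma\in\{1,2^{-n},2^{-m}\}$. Let
$M_9=M(1,2^{-n},2^{-n})$. The space $M_1$ is that of Example \ref{cof}.

Order $2^{<\omega}$ linearly by $[s0]<s<[s1]$, and write $u\wedge v$ for
the longest common initial segment of $u$ and $v$. The last space $D$ is
$2^{<\omega}$ with $d(u,v)=2^{-1-|u\wedge v|}$ for $u<v$. The midpoints of
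the gaps of the ternary Cantor set form a copy of $D$ in the Sorgenfrey
line.

In each of these spaces the relations $\{d\le2^{-k}\}$ are transitive, so
the triangle inequality holds. The spaces $N_1$, $M_9$ and $D$ are
isomorphic to their conjugates. Let $\mathfrak L$ consist of the twelve
spaces and the conjugates of the other nine, 21 spaces in all.

In the next three lemmas $(X,d)$ is a $T_1$ quasi-metric space, and we
assume that $d\le1$. If a point lies outside the range of an injective
sequence but in both closures of that range, it is a double cluster
point of the sequence. We say that a function $r(n,m)\in(0,1]$, $n<m$,
has {\em type} $\kappa\in\{1,2^{-n},2^{-m}\}$ if $r$ and $\kappa$ have
infimum $0$ on the same sets of pairs. Types are preserved on passing to
subsequences.

\begin{Lem}\label{type}
Each such function $r$ has a type after passing to a suitable
subsequence of the indices and renumbering.
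\end{Lem}

\begin{prf}
By diagonalization we may assume that the limits $r_n=\lim_mr(n,m)$ and
$r_\infty=\lim_nr_n$ exist, that $|r(n,m)-r_n|<2^{-m}$, and that the
$r_n$ are all zero or all positive. In the first case the type is
$2^{-m}$. In the second case $\inf_mr(n,m)>0$ for each $n$, and the type
is $2^{-n}$ if $r_\infty=0$ and $1$ if $r_\infty>0$.
\end{prf}

\begin{Lem}\label{combs}
Suppose that $X$ contains no doubly closed copy of $N_1$, $N_2$,
$M_1,\dots,M_9$ or their conjugates. Then $X$ is bicomplete. Moreover,
for each of $d$ and $d^{-1}$, every left $K$-Cauchy sequence that
approaches a set one-sidedly is $d^s$-convergent.
\end{Lem}

\begin{prf}
We pass freely to subsequences and use Lemma \ref{type}. A left
$K$-Cauchy sequence $(a_n)$ without a $d^s$-limit may be taken to be
injective. It has no double cluster point. So its range is doubly
closed, and remains so when one point is added.

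If $(a_n)$ is $d^s$-Cauchy, then neither $d(a_n,a_m)$ nor $d(a_m,a_n)$ has
type $1$. They do not both have type $2^{-m}$, since that would give
$d(a_1,a_2)=0$. So the range is a copy of $N_1$, $N_2$ or the conjugate of
$N_2$. Hence $X$ is bicomplete. It follows that, for a sequence $(a_n)$
as above, $d(a_m,a_n)$ has type $1$.

Suppose that $(a_n)$ has a $\tau$-limit $b$. If $d(a_n,a_m)$ has type
$2^{-m}$, we have a copy of $M_1$. If it has type $2^{-n}$, then $b$ is
not a term of the sequence and $\inf_nd(a_n,b)>0$, so we have a copy of
$M_2$. We conclude that
\begin{quote}
(\dag) for each of $d$ and $d^{-1}$, a left $K$-Cauchy sequence that
converges in the corresponding topology is $d^s$-convergent.
\end{quote}

Finally suppose that $(a_n)$ has no $d^s$-limit and approaches $B$
one-sidedly. Choose $b_n\in B$ with $d(b_n,a_n)\to0$. We may assume that
$\inf_{i,j}d(a_i,b_j)>0$. A $\tau$-cluster point of $(a_n)$ or of $(b_n)$
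would be a $\tau$-limit of $(a_n)$, and by (\dag) there is none. So we may
take the $b_n$ distinct, and the set $Y=\{a_n\}\cup\{b_n\}$ is
$\tau$-closed and $\tau$-discrete. By discreteness none of $d(a_n,a_m)$,
$d(b_n,a_m)$, $d(b_n,b_m)$ has type $2^{-m}$. The first two therefore have
type $2^{-n}$. Let $\alpha,\beta,\gamma$ be the types of $d(b_n,b_m)$,
$d(b_m,b_n)$, $d(b_m,a_n)$.

If $\beta=1$, then $Y$ is a copy of one of $M_3,\dots,M_8$. Let
$\beta\ne1$. Then $(b_n)$ is right $K$-Cauchy and not $d^s$-convergent.
Bicompleteness gives $\alpha=1$. By (\dag) the sequence $(b_n)$ has no
$\tau^{-1}$-limit, so neither $\beta$ nor $\gamma$ is $2^{-m}$. Also
$\gamma\ne1$, since $d(b_m,a_n)\le d(b_m,b_n)+d(b_n,a_n)$. So $Y$ is a
copy of $M_9$. In every case we have a contradiction. The argument for
$d^{-1}$ is the same.
\end{prf}

\begin{Lem}\label{tree}
Suppose that $X$ satisfies the conclusion of Lemma \ref{combs} and
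contains a Sorgenfrey tree $(x_s)$ without a double cluster point. Then
$X$ contains a doubly closed copy of $D$.
\end{Lem}

\begin{prf}
Put $X_s=\{x_t:t\in[s]\}$. If $u<v$ both lie in $[s]$, then
$d(x_u,x_v)<2^{1-|s|}$. If every $X_s$ contained sets $X_t$, $t\in[s]$, of
arbitrarily small $d^s$-diameter, bicompleteness would give a double
cluster point. So there are $s_0$ and $\epsilon>0$ such that $X_s$ has
$d^s$-diameter greater than $3\epsilon$ for all $s\in[s_0]$. We may assume
that $2^{1-|s_0|}<\epsilon$.

Let $u<v$ in $[s_0]$. One of the cones $[u1]$, $[v0]$ lies strictly
between $u$ and $v$. It contains $u',v'$ with
$$3\epsilon<d(x_{v'},x_{u'})\le d(x_{v'},x_v)+d(x_v,x_u)+d(x_u,x_{u'}).$$
Therefore
\begin{equation}\label{back}
d(x_v,x_u)>\epsilon\qquad\mbox{whenever }u<v\mbox{ in }[s_0].
\end{equation}

Next, every cone $[s]\subseteq[s_0]$ contains cones $[u]<[v]$ with
$d(X_u,X_v)>0$. For otherwise $d(X_{s0^n1},X_{s1^n0})=0$, and hence
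$d(x_{s0^n},x_{s1^n})\le2^{1-|s|-n}$, for all $n\ge1$. By (\ref{back}) the
left $K$-Cauchy sequence $(x_{s1^n})$ would then approach
$\{x_{s0^n}:n\ge1\}$ one-sidedly without being $d^s$-convergent.

Using this twice, we find in $[s]$ cones $[u]<[w]<[v]$ such that
$d(X_u,X_w)$, $d(X_u,X_v)$ and $d(X_w,X_v)$ are positive. Define
recursively $\sigma(\emptyset)=s_0$ and, with $u,w,v$ chosen for
$s=\sigma(t)$,
$$\sigma(t0)=u,\qquad\sigma(t1)=v,\qquad y_t=x_w.$$
If $t'<t''$ and $t=t'\wedge t''$, then $d(y_{t'},y_{t''})$ lies between
$2^{1-|t|}$ and a positive number that depends only on $t$. Also
$d(y_{t''},y_{t'})>\epsilon$. So $t\mapsto y_t$ is a quasi-uniform
embedding of $D$. Its range is doubly closed, because $(x_s)$ has no
double cluster point.
\end{prf}

\begin{Thm}\label{list}
A $T_1$ quasi-metric space has a bicomplete hyperspace if and only if it
contains no doubly closed copy of a member of $\mathfrak L$. No member of
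$\mathfrak L$ embeds quasi-uniformly into another one, so that none can
be omitted.
\end{Thm}

\begin{prf}
Sufficiency follows from Lemmas \ref{combs} and \ref{tree} and Theorem
\ref{metric}. For necessity it is enough to see that no member of
$\mathfrak L$ has a bicomplete hyperspace. The spaces $N_i$ are not
bicomplete. In $M_1$ and $M_2$ the sequence $(a_n)$ approaches a singleton
one-sidedly, and singletons are $\tau^{-1}$-closed. In $M_3,\dots,M_9$ it
approaches $\{b_n\}$ one-sidedly and has no $\tau$-limit. In $D$ both
topologies are discrete, so the tree $x_s=s$ has no double cluster point.

We turn to embeddings. The spaces $N_1$, $N_2$ and the conjugate of $N_2$
are totally bounded, while $d^s$ is uniformly discrete in all the others.
The infinite subspaces of these three are distinguished by which of
$\tau$, $\tau^{-1}$ are discrete. By the proof of Proposition \ref{line},
no $M_i$ or conjugate embeds into $D$. Conversely $D$ contains three
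injective left $K$-Cauchy sequences whose ranges have positive distances
from each other. The $M_i$ and their conjugates do not, since two of the
three sequences would have subsequences consisting of the same letter.

Every $M_i$ contains an injective left $K$-Cauchy sequence, and only
$M_9$ contains an injective right $K$-Cauchy sequence. Up to conjugation
it thus remains to exclude an embedding $h:M_i\to M_j$ with $i\le8$ and
$i\ne j$. Every infinite subspace of $M_1$ is without $\tau$-isolated
points, $M_2$ has exactly one non-isolated point, and the other $M_j$ are
$\tau$-discrete. This settles $i\le2$. Let $i\ge3$. An injective left
$K$-Cauchy sequence of $b$'s in $M_j$ approaches no set one-sidedly, so
almost all $h(a_n)$ are $a$'s. As $(h(a_n))$ approaches $\{h(b_n)\}$
one-sidedly, almost all $h(b_n)$ are $b$'s, and $j\ge3$. Along a
sufficiently sparse set of indices $h$ respects the order of the indices.
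So it preserves the types $\alpha,\beta,\gamma$, and $i=j$.
\end{prf}

\begin{Rem}\label{sharp}{\rm
Without the $T_1$ axiom no list of countable doubly closed subspaces can
work. Let $X=[1,\infty)\cup\{b\}$, with $d(r,r')=0$ for $r\le r'$,
$d(b,r)=2^{-r}$, and all other distances between distinct points equal to
$1$. The sequence $1,2,3,\dots$ approaches the $\tau^{-1}$-closed set
$\{b\}$ one-sidedly, so the hyperspace is not bicomplete. But countable
doubly closed subsets of $X$ have at most two points.

A countable base is needed too. In a complete uniform space all
$K$-Cauchy sequences converge, all uniformly continuous images of $D$
contain Cauchy sequences along their branches, and there is no doubly
closed copy of a member of $\mathfrak L$. Yet its hyperspace need not be
complete \cite{Isbell}.}
\end{Rem}

\section{An application to asymmetric normed spaces}

Let $(E,p)$ be a real asymmetric normed space \cite{Cobzas}. That is,
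$p\ge0$ is sublinear and $\|x\|=\max\{p(x),p(-x)\}$ is a norm. Put
$d(x,y)=p(y-x)$. The set $P=\{p=0\}$ is a closed convex cone that
contains no line. In this section closedness, boundaries and boundedness
refer to the norm, and a sequence is {\em divergent} if it has no norm
limit.

For a left $K$-Cauchy sequence $a$ let $F_a(x)=\lim_nd(x,a_n)$. This
function is finite, convex and rising, and $F_a(a_n)\to0$. The set
$L_a=\{F_a=0\}$ of $\tau$-limits of $a$ is closed and convex, and
$L_a-P=L_a$. For $v\in P\setminus\{0\}$ we write $L_v$ for the set
belonging to the sequence $(nv)$. It is a cone, it is invariant under
translation by $\R v$, and $x\in L_v$ if and only if
$\inf_tp(tv-x)=0$.

If $z\notin L_a$, the Hahn-Banach theorem gives a linear {\em
subgradient} $\phi$ of $F_a$ at $z$, so that
$\phi(x-z)\le F_a(x)-F_a(z)$ for all $x$. Since $F_a$ is rising, so is
$\phi$; in particular $\phi\ge0$ on $P$. The limit $\phi(a)$ is finite
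and at most $\phi(z)-F_a(z)$. Hence $\phi\ne0$, and
\begin{equation}\label{sub}
\phi(x)\le\phi(a)+F_a(x)\qquad(x\in E).
\end{equation}

\begin{Lem}\label{cone}
Suppose that the hyperspace of $E$ is bicomplete, and let $a$ be a
divergent left $K$-Cauchy sequence.

{\rm (a)} $L_a\ne\emptyset$, and $d(a_n,L_a\cap(b+P))\to0$ for every
$b\in L_a$.

{\rm (b)} If $0<F_a(b_m)\to0$ and $\lim_n\inf_md(a_n,b_m)>0$, then
$\liminf_md(b_m,c)=0$ for some $c\in L_a$.

{\rm (c)} If the boundary of $L_a$ contains a ray $x+\R_+u$, then
$u\in P\cup-P$.

{\rm (d)} For $v\in P\setminus\{0\}$ the boundary of $L_v$ is contained in
$\R v$.
\end{Lem}

\begin{prf}
(a) The norm is complete and $a$ is not norm Cauchy, so no multiple of
$p$ dominates the norm. Hence there are $w_m$ with $p(w_m)\to0$ and
$p(-w_m)\ge1+\sup_np(a_n-a_m)$. Then $d(a_m-w_m,a_m)\to0$, and
$d(a_n,a_m-w_m)\ge1$ for all $n,m$. So $a$ approaches a set one-sidedly,
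and $L_a\ne\emptyset$. For $b\in L_a$ let $B=L_a\cap(b+P)$. Then
$d(B,a_n)\to0$. As $b+P$ is $\tau^{-1}$-closed, we have
$L_a\cap\cli B\subseteq B$. Therefore $a$ does not approach $B$
one-sidedly.

(b) The sequence $a$ approaches $\{b_m\}$ one-sidedly. So
$\inf_md(b_m,c)=0$ for some $c\in L_a$. The infimum is not attained,
because $d(b_m,c)\ge F_a(b_m)>0$.

(c) Suppose that $p(u)>0$ and $p(-u)>0$. Choose $b_m\notin L_a$ with
$\|b_m-x-mu\|<1/m$. Then $0<F_a(b_m)\to0$, and
$d(a_n,b_m)\ge d(a_1,b_m)-d(a_1,a_n)\to\infty$ as $m\to\infty$, uniformly
in $n$. Also $d(b_m,c)\to\infty$ for every $c$. This contradicts (b),
applied to a tail of $(b_m)$.

(d) The boundary is invariant under positive scalars, so by (c) it lies
in $P\cup-P$. It is also invariant under $\R v$. If it contained a point
$x\notin\R v$, the line $x+\R v$ would by connectedness lie in $P$ or in
$-P$. This would force $v,-v\in P$.
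\end{prf}

\begin{Thm}\label{normed}
An asymmetric normed space $(E,p)$ has a bicomplete hyperspace if and
only if one of the following holds.

{\rm (i)} $E$ is isomorphic to a Banach space $Y$, or to $Y\oplus\R v$
with $Y$ a Banach space and $p(y+tv)=\|y\|+\max\{-t,0\}$.

{\rm (ii)} $\dim E=2$ and $P$ spans $E$.

{\rm (iii)} $P\ne\{0\}$, and every divergent left $K$-Cauchy sequence
$\tau$-converges to every point of $E$.
\end{Thm}

\begin{prf}
{\em Necessity.} We first note that a space without divergent left
$K$-Cauchy sequences is isomorphic to a Banach space. For if no multiple
of $p$ dominates the norm, there are $u_k$ with $\|u_k\|=1$ and
$p(u_k)<2^{-k}$, and the partial sums of $\sum u_k$ form such a sequence.

{\em Case 1: $P=\{0\}$.} By Lemma \ref{cone}(a) there is no divergent left
$K$-Cauchy sequence, so (i) holds.

{\em Case 2: $P=\R_+v$ with $v\ne0$.} Let $a$ be a divergent left
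$K$-Cauchy sequence and $b\in L_a$. By Lemma \ref{cone}(a) there are
$t_n\ge0$ with
\begin{equation}\label{ray}
b+t_nv\in L_a,\qquad d(a_n,b+t_nv)\to0.
\end{equation}
Here $t_n\to\infty$, since otherwise $a$ would have a double cluster
point. It follows that $b+L_v\subseteq L_a$. So if $L_v=E$, then (iii)
holds.

Let $L_v\ne E$. For $a_n=nv$, (\ref{ray}) shows that $b\in L_v$ implies
$-b\in L_v$. So $L_v$ is a proper closed subspace, and $L_v=\R v$ by Lemma
\ref{cone}(d). Let $Y$ be a closed complement of $\R v$. The function
$q(x)=\inf_tp(x+tv)$ is an asymmetric norm on $Y$. If
$q(y_{n+1}-y_n)<2^{-n}$, we can choose $a_n\in y_n+\R v$ with
$d(a_n,a_{n+1})<2^{-n}$. Either $a$ converges in norm to a point $b$, or
(\ref{ray}) holds for some $b$. In both cases $q(a_n-b)\to0$ and
$q(b-a_n)\to0$. So $(Y,q)$ has no divergent left $K$-Cauchy sequences,
and $q$ is equivalent to a complete norm. Since $q\le\|\cdot\|$, the open
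mapping theorem gives $k$ with $\|y\|\le kq(y)\le kp(y+tv)$ for all
$y\in Y$ and $t\in\R$. Together with $|p(y+tv)-p(tv)|\le\|y\|$, this
yields (i).

{\em Case 3: the span of $P$ has dimension at least $2$.} If $\dim E=2$,
we have (ii). Let $\dim E\ge3$ and $v\in P\setminus\{0\}$. The connected
set $E\setminus\R v$ meets $-P\subseteq L_v$, and it misses the boundary
of $L_v$ by Lemma \ref{cone}(d). So $L_v=E$.

Suppose that $a$ is a divergent left $K$-Cauchy sequence with $L_a\ne E$.
Let $\phi$ be a subgradient of $F_a$ at a point outside $L_a$. If
$\phi(v)=0$ for some $v\in P\setminus\{0\}$, then $L_v=E$ would give
$\phi\le0$ on $E$, that is, $\phi=0$. Hence $\phi>0$ on
$P\setminus\{0\}$, and $\ker\phi$ meets $P\cup-P$ only in $0$. The
boundary of $L_a$ is nonempty, so by Lemma \ref{cone}(c) the set $L_a$ is
not invariant under $\ker\phi$. Choose $x\in L_a$ and $u\in\ker\phi$ with
$x+u\notin L_a$. A subgradient $\psi$ of $F_a$ at $x+u$ satisfies
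$\psi(u)>0$. Fix $v\in P\setminus\{0\}$ so small that $\psi(u-v)>0$.

Let $t>0$. Then $F_a(a_n-tv)\le F_a(a_n)\to0$, whereas by (\ref{sub})
$$\liminf_nF_a(a_n-tv+tu)\ge t\psi(u-v)>0.$$
By continuity there are, for large $m$, points $b_m=a_m-tv+t_mu$ with
$0\le t_m\le t$ and $0<F_a(b_m)\to0$. We have
$d(a_n,b_m)\ge\phi(a_n)-\phi(a_m)+t\phi(v)$, so Lemma \ref{cone}(b)
applies to a tail of $(b_m)$. It gives $c\in L_a$ with
$\lim_nd(a_n,c)\le t(\|u\|+\|v\|)$. Since $d(c,a_n)\to0$, the same bound
holds for $\limsup_n\|a_n-c\|$. As $t$ was arbitrary, $a$ is norm Cauchy,
a contradiction. So (iii) holds.

{\em Sufficiency.} In all three cases bounded left $K$-Cauchy sequences
converge in norm. In (i) and (ii) they have convergent subsequences. In
(iii), if a bounded sequence $\tau$-converged to every point, then $p$
would be bounded on $E$ and hence zero. In a Sorgenfrey tree the sequence
$(x_{01^n})$ is left $K$-Cauchy. It is bounded, because
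$d(x_0,x_{01^n})<1$ and $d(x_{01^n},x_\emptyset)<1$. Its limit is a double
cluster point of the tree.

The map $x\mapsto-x$ interchanges $d$ and $d^{-1}$. By Theorem
\ref{metric} it remains to consider a divergent left $K$-Cauchy sequence
$a$ that approaches a set $B$ one-sidedly.

Suppose first that $L_a=E$ and that (ii) or (iii) holds. Take $b\in B$.
Then $d(x,b+P)=0$ for all $x$: in (ii) because $P-P=E$, and in (iii)
because $L_v=E$ for $v\in P\setminus\{0\}$. So $b+P$ is contained in
$\cli B$ but not in $B$, as required.

In the remaining cases $E=Y\oplus\R v$ with $v\in P\setminus\{0\}$, and
$a_n=y_n+t_nv$ with $y_n\to y$ in $Y$ and $t_n\to\infty$. This is clear in
(i). In (ii) take a subgradient $\phi$ of $F_a$ at a point outside $L_a$.
Since $\|a_n\|\to\infty$, while $p(a_n)$ and $\phi(a_n)$ are bounded,
$a_n/\|a_n\|$ converges to the only unit vector $v$ in $P\cap\ker\phi$.
Then put $Y=\R w$, where $w\in P$ and $\phi(w)=1$.

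All points $y+tv$ lie in $L_a$. For large $t$ they lie outside $B$,
because $d(a_n,y+tv)\le\|y_n-y\|$ when $t\ge t_n$. We show that they lie
in $\cli B$ for large $t$. Choose $b_m=y_m'+s_mv\in B$ with
$d(b_m,a_m)\to0$. If $y_m'\to y$, then $(s_m)$ is bounded above, since
otherwise $d(a_n,B)\le\|y_n-y\|\to0$. Hence $d(b_m,y+tv)\to0$ for large
$t$. If $y_m'\not\to y$, we are in case (ii), where
$\limsup_m\phi(y_m')\le\phi(y)$. Then $y-y_m'\in P$ for some $m$, and
$d(b_m,y+tv)=0$ for $t\ge s_m$.
\end{prf}

\begin{Cor}
{\rm (a)} A $T_1$ asymmetric normed space has a bicomplete hyperspace if
and only if it is isomorphic to a Banach space.

{\rm (b)} A normed vector lattice with $p(x)=\|x^-\|$ has a bicomplete
hyperspace if and only if its dimension is at most $2$.
\end{Cor}

\begin{prf}
In (a) we have $P=\{0\}$. In (b) the cone $P$ is the positive cone, which
spans $E$. So (i) or (ii) holds exactly when $\dim E\le2$. If
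$\dim E\ge3$, there are disjoint nonzero $v,w\in P$. Then
$p(nv-w)=\|w\|$ for all $n$, so (iii) fails.
\end{prf}

\begin{Ex}{\rm
In finite dimensions (iii) holds if and only if $P\ne\{0\}$ and
$p(x+tv)\to0$ as $t\to\infty$ for all $x\in E$ and
$v\in P\setminus\{0\}$. Indeed, as in the last proof, a divergent left
$K$-Cauchy sequence with $L_a\ne E$ produces a nonzero rising linear
$\phi$ that vanishes at some $v\in P\setminus\{0\}$, and then $L_v\ne E$.
For instance, $\R^k\times\R$ with $p(y,t)=\sqrt{|y|^2+t^2}-t$ has a
bicomplete hyperspace for every $k\ge1$.}
\end{Ex}

\end{document}
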